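\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\head}[1]{\vspace{2mm}\noindent{\bf #1.}}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\sF}{\mathscr F}
\newcommand{\sC}{\mathscr C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{{\bar 0}}
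\newcommand{\od}{{\bar 1}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rep}{rep}

\begin{document}

\title[Schur algebras and the general linear supergroup]{Level two Schur algebras and the general linear supergroup at roots of unity and in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in any characteristic, every finite part of a block of the classical or quantum general linear supergroup is Morita equivalent to a subquotient of a cyclotomic Schur algebra of level two. In characteristic zero we pass to the limit and prove that the blocks of the quantum supergroup at a root of unity are Koszul.
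\end{abstract}
\maketitle

\section{Introduction}

Brundan and Stroppel \cite{BS4} identified the blocks of $GL(m|n)$ in characteristic zero with limits of generalised Khovanov algebras, and concluded that these blocks are Koszul. Their argument depends on complete reducibility for the even subgroup. The aim of this article is to dispense with that hypothesis. We treat the supergroup in characteristic $p$ and the quantum supergroup at a root of unity, with no lower bound on $p$ or on the quantum characteristic. The role of Khovanov's algebra is taken over by the level two cyclotomic Schur algebra of Dipper, James and Mathas \cite{DJM}, whose graded diagrammatic form is the quiver Schur algebra of Stroppel and Webster \cite{SW}.

To state the results, fix integers $m\geq 1$ and $n\geq 0$, an algebraically closed field $\F$ of characteristic $p\geq 0$, and $q\in\F^\times$ such that $q=1$ or $q^2\neq 1$. Let $e$ be the least positive integer with $1+q^2+\cdots+q^{2(e-1)}=0$, or $e:=\infty$ if there is none. Let $U$ be Lusztig's divided power form of $U_v(\mathfrak{gl}(m|n))$, specialised at $v=q$. We write weights as $\la=(\ka|\nu)\in X:=\Z^m\times\Z^n$, and $|\cdot|$ denotes the sum of the entries.

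Let $\sF=\sF_q(m|n)$ be the category of finite dimensional $U$-supermodules with weights in $X$ in which the $(\ka|\nu)$-weight space has parity $|\nu|$. For $q=1$ and $p\neq2$ this is the category of representations of $GL(m|n)$, up to parity shift \cite{BKu}. For $q=1$ and $p=0$ it is the category studied in \cite{BS4}. The irreducible modules $\cL(\la)$ and the standard modules $\cV(\la)$ are indexed by the set $X^+$ of weights for which $\ka$ and $\nu$ are weakly decreasing. For $\pi\subseteq X^+$, let $\sF_\pi$ be the Serre subcategory generated by the $\cL(\la)$ with $\la\in\pi$.

On the other side, take $s\in\Z$ and $d\geq 0$, and put
$$
\La=\La^s_d:=\{(\ka|\nu)\in X^+ \mid \ka_m\geq s,\ \nu\in\N^n,\ |\ka|+|\nu|=d+ms\}.
$$
We identify these weights with bipartitions of $d$ by the dictionary
\begin{equation}\label{dict}
(\ka|\nu)\longleftrightarrow(\mu,\nu),\qquad \mu:=(\ka_1-s,\dots,\ka_m-s)^t.
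\end{equation}
Thus $\mu$ has at most $m$ columns and $\nu$ has at most $n$ rows. Let $S=S^s_d$ be the cyclotomic Schur algebra with Hecke parameter $q^{-2}$ and charge $(-s,m)$, built from the bicompositions of $d$ whose second component has $n$ parts. For $q=1$ we mean its degenerate version. It has a quasi-hereditary quotient $\bar S=\bar S^s_d$ with weight poset $\La$. Choose orthogonal primitive idempotents $f_\beta\in\bar S$ for $\beta\in\La$, and set $f_\Sigma:=\sum_{\beta\in\Sigma}f_\beta$ for $\Sigma\subseteq\La$. We write $\rep(B)$ for the category of finite dimensional modules over an algebra $B$.

\begin{Theorem}\label{main1}
Let $p$ and $q$ be arbitrary as above, and let $\pi$ be a finite set of weights from one block of $\sF$. There are $s,d$ and disjoint subsets $\Sigma,\Sigma'\subseteq\La^s_d$, with $\Sigma$ in bijection with $\pi$, such that
$$
\sF_\pi\ \simeq\ \rep\big(f_\Sigma\bar Sf_\Sigma\,/\,f_\Sigma\bar Sf_{\Sigma'}\bar Sf_\Sigma\big).
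$$
\end{Theorem}

The bijection is translation by a fixed weight followed by the map $\la=(\ka|\nu)\mapsto\hat\la:=(\hat\ka|\nu)$. Here $\hat\ka$ is the highest weight of the projective cover of the irreducible $U_q(\mathfrak{gl}(m))$-module of highest weight $\ka$; when $p>0$ the cover is taken in a truncated category. If $e=\infty$ then $\hat\ka=\ka$. If $p=0$, $e<\infty$ and $\ka=\ka'+e\ka''$ with $\ka'$ restricted, then $\hat\ka=w_0\ka'+e\ka''+(e-1)(m-1,m-3,\dots,1-m)$; see \cite{An}. We will not use this formula.

In characteristic zero the finite parts fit together into one graded algebra.

\begin{Theorem}\label{main2}
Assume that $p=0$. Then $\sF_q(m|n)\simeq\rep(A)$ for a locally unital Koszul algebra $A=\bigoplus_{\la,\mu\in X^+}1_\la A1_\mu$. Let $\pi$ be a finite set of weights from one block. After twisting $\pi$ by a sufficiently negative power of the Berezinian, and for all sufficiently negative $s$, there is an isomorphism of graded algebras
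$$
1_\pi A1_\pi\cong f_{\hat\pi}\bar S^s_df_{\hat\pi},\qquad 1_\la\mapsto f_{\hat\la},
$$
where $d=|\la|-ms$ and the right hand side carries the grading induced by the Koszul grading of the cyclotomic Schur algebra.
\end{Theorem}

For $q=1$ and $p=0$, level two Schur algebras are Morita equivalent to sums of generalised Khovanov algebras \cite{BK,BS3}, so we are back in the situation of \cite[Theorem 1.1]{BS4}. The new cases are those with $e<\infty$.

The plan of the proof comes from \cite{BS4}: establish a level two Schur--Weyl duality, then take a limit. However, a Kac module induced from a character is in general no longer projective, and tensor powers of the natural module $V=V_\ev\oplus V_\od$ no longer suffice. We use instead the modules
\begin{equation}\label{M}
\cM(\alpha,\nu):=\cK\big({\det}^s\otimes\ext^\alpha V_\ev\big)\otimes D^\nu V,
\end{equation}
where $\cK$ is Kac induction and $D^\nu V$ is a tensor product of super exterior powers, with divided powers in the odd directions. Theorem \ref{duality} shows that the endomorphism algebra of their direct sum is $\bar S$, for all $p$ and $q$. The choice of these modules was suggested by the tensor product categorifications of Losev and Webster \cite{LW}.

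When $p=0$ the modules (\ref{M}) contain all the projectives we need. When $p>0$ we first move the weights close to a large Steinberg weight, an idea used for reductive groups by Sobaje \cite{So}. Koszulity needs a further argument, because it is not inherited by arbitrary idempotent truncations. We prove it far from the walls, then spread it to all weights by tensoring with Frobenius pull-backs.

Here is how these results relate to other work. For $n=0$, Koszulity at roots of unity is due to Shan, Varagnolo and Vasserot \cite{SVV}, following Andersen, Jantzen and Soergel \cite{AJS} for small quantum groups. The higher level form of their theorem is an essential input here. For $q=1$ and $p=0$, Brundan, Losev and Webster \cite{BLW} extended the Koszulity in \cite{BS4} to category $\mathcal O$. Irreducible polynomial representations of $GL(m|n)$ in characteristic $p$ were studied by Donkin \cite{D3} and by Brundan and Kujawa \cite{BKu}. Most recently, Travkin and Yang \cite{TY} have given a geometric model for category $\mathcal O$ of the mixed quantum supergroup, under some conditions on $q$, and have based a Kazhdan--Lusztig theory at roots of unity on it. We therefore claim no priority for the computation of characters as such. Our contribution is the description of the categories themselves.

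We record some consequences, and what is left open.

\head{Decomposition numbers and Loewy layers}
Let $p=0$, and let $d_{\ga,\beta}(t)$ be the graded decomposition numbers of $S$. These are coefficients of the canonical basis of a level two Fock space \cite{SW}, hence affine parabolic Kazhdan--Lusztig polynomials. The projective cover $\cP(\la)$ of $\cL(\la)$ is rigid (Lemma \ref{spread}). For $\la,\mu\in\pi$ as in Theorem \ref{main2} and $\ga\in\La$, Proposition \ref{cover} and Theorem \ref{main2} give
\begin{align*}
[\cV(\ga):\cL(\la)]&=d_{\ga,\hat\la}(1),\\
\sum_{j\geq0}[\rad^j\cP(\la)/\rad^{j+1}\cP(\la):\cL(\mu)]\,t^j&=\sum_{\ga\in\La}d_{\ga,\hat\la}(t)\,d_{\ga,\hat\mu}(t).
\end{align*}

\head{Super duality}
The transposition in (\ref{dict}) is the one familiar from the super duality of \cite{CWZ,CL}. Theorem \ref{duality} may be viewed as a modular and root of unity form of that duality. An extension to positive characteristic was asked for in \cite{CWZ}.

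\head{Gradings in positive characteristic}
For $q^2\neq1$ the algebra $S$ is graded over any field \cite{SW,W2}, so Theorem \ref{main1} provides a grading on each $\sF_\pi$. For $q=1$ the same follows from the degenerate counterpart of those results, which is indicated in the introduction of \cite{W2}. None of our proofs uses these gradings. Theorem \ref{main2} is false for $p>0$: Koszulity fails for $GL(2|0)$ in every odd characteristic (Proposition \ref{fail}). We do not prove that for $p>0$ the gradings can be chosen compatibly as $\pi$ grows.

\vspace{2mm}
As an illustration take $m=n=1$. Then $\La$ consists of the bipartitions $((1^a),(b))$ with $a+b=d$. For $b\geq1$ the module $\cM((1^a),(b))$ is four dimensional, with sections $\cV(s+a|b)$ and $\cV(s+a+1|b-1)$. When $e$ divides $s+d$, these are the projective indecomposable modules of an atypical block. Letting $a$ and $b$ grow, we recover the infinite zigzag algebra, which is the first example in \cite{BS4}.

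\section{Kac modules and divided powers}

This section collects what we need about $U$. The main point is Lemma \ref{yoneda}, which identifies the functor represented by (\ref{M}). All modules are finite dimensional weight modules.

\head{The quantum supergroup}
We refer to \cite{Z2,EK,DG} for the integral form, and use Lusztig's comultiplication. The algebra $U$ is generated by its Cartan part and the divided powers $E_i^{(k)},F_i^{(k)}$, with $E_m$ and $F_m$ odd. The root vectors $E_{ab},F_{ab}$ ($a<b$) are iterated $q$-commutators. They come in two families, exchanged by the bar involution, and the PBW theorem holds for either family.

Let $U_\ev=U_m\otimes U_n$ be the subalgebra corresponding to $\mathfrak{gl}(m)\oplus\mathfrak{gl}(n)$. Let $U_P$ and $U_{P^-}$ be obtained from it by adjoining $E_m$ and $F_m$, respectively. A $U_\ev$-module is inflated to $U_P$ or $U_{P^-}$ when necessary, and a $U_m$-module is given the trivial action of $U_n$. The {\em level} of the weight $(\ka|\nu)$ is $|\ka|$. For a module $N$, let $N_\nu$ be its $\nu$-weight space for $U_n$, which is a $U_m$-module.

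The Kac functor $\cK(E):=U\otimes_{U_P}E$ is exact. The tensor identity gives $\cK(E)\otimes N\cong U\otimes_{U_P}(E\otimes N)$ for $N\in\sF$, and also $\cK(E)\cong E\otimes\cK(\F)$ as $U_\ev$-modules. The standard module $\cV(\la)$ is obtained by applying $\cK$ to the Weyl module for $U_\ev$. It is the universal finite dimensional module of highest weight $\la$. The usual argument then gives
\begin{equation}\label{orth}
\dim\Hom_U(\cV(\la),\cV(\mu)^\circledast)=\delta_{\la,\mu},\qquad \Ext^1_\sF(\cV(\la),\cV(\mu)^\circledast)=0,
\end{equation}
where $\circledast$ is the duality that preserves characters.

Let $u_1,\dots,u_{m+n}$ be the standard basis of $V$, with weights $\eps_1,\dots,\eps_{m+n}$. For a weight vector $x$ in a module $N$, the braidings with $V$ are given by the $L$-operators \cite{Z1}:
\begin{equation}\label{Lop}
\check R(x\otimes u_b)=\sum_{a\leq b}c_{ab}\,u_a\otimes F_{ab}x,\qquad
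\check R(u_a\otimes x)=\sum_{b\geq a}c'_{ab}\,E_{ab}x\otimes u_b.
\end{equation}
Here $E_{aa}=F_{aa}=1$. Each coefficient is a signed power of $q$ depending on the weight of $x$, multiplied by $q-q^{-1}$ if $a\neq b$.

Over $\Z[v^{\pm1}]$, let $D^kV\subseteq V^{\otimes k}$ consist of the vectors on which all the braidings of adjacent factors act as $-v^{-1}$. We use the same symbol for its specialisations. As a $U_\ev$-module,
\begin{equation}\label{Dk}
D^kV\cong\bigoplus_j\ext^jV_\ev\boxtimes D^{k-j}V_\od,
\end{equation}
where $D^iV_\od$ is the $i$th divided power. For a composition $\nu$ put $D^\nu V:=D^{\nu_1}V\otimes D^{\nu_2}V\otimes\cdots$, and define $D^\nu V_\od$ and $\ext^\nu V_\ev$ in the same way. For $\nu\in\N^n$ let $u_\nu:=u_{m+1}^{\otimes\nu_1}\otimes\cdots\otimes u_{m+n}^{\otimes\nu_n}\in D^\nu V$.

\head{The even part}
Write $L_m(\ka)$, $\Delta_m(\ka)$ and $T_m(\ka)$ for the irreducible, Weyl and indecomposable tilting $U_m$-modules, and let $\varpi:=(m-1,\dots,1,0)$. If $e=\infty$, all $U_m$-modules are semisimple. If $e<\infty$, a {\em period} is the integer $\ell=e$ when $p=0$, and any integer $\ell=ep^r$ with $r\geq0$ when $p>0$. Put $\St_\ell:=L_m((\ell-1)\varpi)$. We use the following known facts, and their analogues for $U_n$. See \cite{J,D2,AP,DPS} for (E1)--(E3), and \cite{D1,Cox} for (E4).

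\begin{itemize}
\item[(E1)] Modules with a Weyl filtration are closed under tensor product, and so are tilting modules. The module $\ext^\mu V_\ev$ is tilting, and it has $T_m(\mu^t)$ as a summand if $\mu$ is a partition with $\mu_1\leq m$. The dimension of the space of homomorphisms between two tilting modules depends only on their characters.
\item[(E2)] On polynomial $U_n$-modules, meaning those with weights in $\N^n$, the pair $(D^\nu V_\od,u_\nu)$ represents the $\nu$-weight space. The algebra $\End_{U_m}(V_\ev^{\otimes k})$ is generated by the braidings.
\item[(E3)] Let $\ell$ be a period and $\tau$ be dominant. The weights of $L_m(\ell\tau)$ lie in $\ell\Z^m$, and $L_m(\ell\tau)\otimes L_m(\ka)\cong L_m(\ell\tau+\ka)$ if all $\ka_i-\ka_{i+1}<\ell$. If $p=0$, the modules with weights in $e\Z^m$ are semisimple, and $\ch L_m(e\tau)$ is the Weyl character of $\tau$ dilated by $e$.
\item[(E4)] The highest weights in the block of $\St_\ell$ have the form $(\ell-1)\varpi+\ell\tau$ with $\tau$ dominant and $|\tau|=0$. If $p=0$, then $\St_e$ is projective and injective. If $p=0$ and the entries of $\ka+\varpi$ are not all congruent modulo $e$, the block of $\ka$ contains every dominant weight $\ka+e\tau$ with $|\tau|=0$.
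\end{itemize}

\begin{Lemma}\label{wedge}
As a $U_m$-module, $\cK(\F)\cong(\ext V_\ev^*)^{\otimes n}$. As a $U_n$-module, $U_P\otimes_{U_\ev}\F\cong(\ext V_\od^*)^{\otimes m}$. In particular both are tilting.
\end{Lemma}

\begin{proof}
The map $U_{P^-}\to\cK(\F)$, $y\mapsto y\otimes1$, intertwines the adjoint action of $U_m$ with the given action. Fix $b>m$. Choose the family of root vectors that is produced by the adjoint action, each multiplied by the appropriate group-like element. Then $F_{mb}$ is a highest weight vector for $U_m$. By the Serre relations it generates a copy of $V_\ev^*$ with basis $F_{1b},\dots,F_{mb}$.

These $m$ elements square to zero and anticommute up to powers of $q$. So they generate a $U_m$-stable subalgebra whose $k$th component has the character of $\ext^kV_\ev^*$. As this character is minuscule, the component is isomorphic to $\ext^kV_\ev^*$. By the PBW theorem, multiplying these subalgebras for $b=m+1,\dots,m+n$ gives the first isomorphism. The second is proved in the same way.
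\end{proof}

\head{Representing weight spaces}
Let $\sF^+$ be the Serre subcategory of $\sF$ consisting of the modules that are polynomial for $U_n$. It contains $\cV(\ka|\nu)$ whenever $\nu\in\N^n$. Any module is moved into $\sF^+$ by tensoring with a sufficiently negative power of the Berezinian, the one dimensional module of weight $(1,\dots,1|-1,\dots,-1)$.

\begin{Lemma}\label{yoneda}
Let $E$ be a $U_m$-module and $\nu\in\N^n$. Then $\cK(E)\otimes D^\nu V$ belongs to $\sF^+$. For $N\in\sF^+$, restriction to $E\otimes u_\nu$ defines an isomorphism
$$
\Hom_U(\cK(E)\otimes D^\nu V,N)\cong\Hom_{U_m}(E,N_\nu).
$$
\end{Lemma}

\begin{proof}
The first assertion is clear from the weights. By the tensor identity, the left hand side is $\Hom_{U_P}(D^\nu V,E^*\otimes N)$. Let $Y$ be the largest quotient of the $U_P$-module $U_P\otimes_{U_\ev}D^\nu V_\od$ that is polynomial for $U_n$. By (E2), the right hand side is $\Hom_{U_P}(Y,E^*\otimes N)$. So we must show that the natural map $Y\to D^\nu V$ is bijective.

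Over $\Z[v^{\pm1}]$, the module $D^\nu V$ is the left ideal of the $v$-Schur superalgebra generated by the idempotent of weight $(0|\nu)$. That superalgebra is a quotient of the integral form of $U$ \cite{DG}. Hence $u_\nu$ generates $D^\nu V$ over $U$. The odd $F_{ab}$ annihilate $u_\nu$, so it already generates over $U_P$. This proves surjectivity.

By Lemma \ref{wedge} and (E1), the $U_n$-module $U_P\otimes_{U_\ev}D^\nu V_\od\cong(\ext V_\od^*)^{\otimes m}\otimes D^\nu V_\od$ has a Weyl filtration. A Weyl module that is not polynomial has no non-zero polynomial quotient. Therefore $\dim Y$ is at most the total dimension of the polynomial sections. We compute this with symmetric functions. The character of $D^\nu V_\od$ is $h_\nu$, which involves only Schur functions with at most $n$ rows. By Pieri's rule, multiplying by $\ch\ext V_\od^*$ and discarding the non-polynomial Weyl characters amounts to applying $\sum_je_j^\perp$, and discarded terms never contribute again. This operator is the ring homomorphism $h_k\mapsto h_k+h_{k-1}$. Its $m$th power sends $h_\nu$ to $\prod_i\sum_j\binom mjh_{\nu_i-j}$, which is the $U_n$-character of $D^\nu V$ by (\ref{Dk}). Thus $\dim Y\leq\dim D^\nu V$.
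\end{proof}

\head{Frobenius modules}
Suppose that $e<\infty$. A {\em Frobenius module} is a $U_\ev$-module with weights in $eX$. Let $E(\la)$ be the irreducible $U_\ev$-module of highest weight $\la$. The next lemma is the super form of Steinberg's theorem; for $q=1$ see \cite{Ku}.

\begin{Lemma}\label{frob}
A Frobenius module $W$ extends to a $U$-module on which $E_m$ and $F_m$ act as zero. If $W\otimes E(\la)\cong\bigoplus_iE(\la_i)$, then $W\otimes\cL(\la)\cong\bigoplus_i\cL(\la_i)$.
\end{Lemma}

\begin{proof}
We may assume that $W$ lies in a single level. Let $w\in W\subseteq\cK(W)$ have weight $(\ka|\nu)$. Then $E_mF_mw=[\ka_m+\nu_1]_q\,w=0$. For any other odd root vector $F_{ab}$, the weight of $E_mF_{ab}w\in W$ is not in $eX$, so this vector is zero too. Hence the lower levels of $\cK(W)$ form a submodule, and the quotient is the required extension.

The module $\cL(\la)$ is the image of the canonical map from $\cK(E(\la))$ to the module coinduced from the $U_{P^-}$-module $E(\la)$. Both induction and coinduction commute with $W\otimes{?}$ by the tensor identity. This gives the second statement.
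\end{proof}

\section{Cyclotomic Schur algebras and level two Schur--Weyl duality}

Fix $s\in\Z$ and $d\geq0$, and let $\chi$ be the one dimensional $U_m$-module $\det^s$. The letters $\ba,\bb$ denote pairs $(\alpha,\nu)\in\N^d\times\N^n$ with $|\alpha|+|\nu|=d$. Our goal is to compute the homomorphisms between the modules $\cM(\ba)$ from (\ref{M}). By the tensor identity, they are all submodules of
$$
\cT:=\cK(\chi)\otimes V^{\otimes d}.
$$

\head{The Hecke algebra and the Schur algebra}
If $q^2\neq1$, let $H$ be the cyclotomic Hecke algebra with generators $T_1,\dots,T_{d-1},L_1,\dots,L_d$, normalised so that
$$
(T_i-q^{-2})(T_i+1)=0,\qquad L_{i+1}=q^2T_iL_iT_i,\qquad(L_1-Q_1)(L_1-Q_2)=0,
$$
where $Q_1:=q^{2s}$ and $Q_2:=q^{-2m}$. It acts on the right of $\cT$. The generator $T_i$ acts as $-q^{-1}\check R$ on the $i$th and $(i+1)$th copies of $V$. The generator $L_k$ acts as the double braiding of $\cK(\chi)\otimes V^{\otimes(k-1)}$ with the $k$th copy.

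If $q=1$, let $H$ be the degenerate algebra, with $T_i^2=1$, $L_{i+1}=T_iL_iT_i+T_i$, $Q_1:=-s$ and $Q_2:=m$. Then $-T_i$ acts as the super flip and $-L_k$ as the Casimir tensor, as in \cite{CW,BS4}.

In both cases the cyclotomic relation comes from the following standard computation with the ribbon or Casimir element. The module $\cV(\ka|\nu)\otimes V$ has a filtration whose sections are the standard modules with dominant highest weights $(\ka|\nu)+\eps_r$. The double braiding acts on the $r$th section as $q^{2c}$, and the Casimir tensor acts as $c$, where
\begin{equation}\label{eig}
c=\ka_r+1-r\quad(r\leq m),\qquad c=j-1-m-\nu_j\quad(r=m+j).
\end{equation}
Under (\ref{dict}), $-c$ is the content of the added box for the charge $(-s,m)$.

For $\ba=(\alpha,\nu)$ with Young subgroup $\mathfrak S_\ba$, put
$$
x_\ba:=\prod_{k=1}^{|\alpha|}(L_k-Q_2)\sum_{w\in\mathfrak S_\ba}T_w,\qquad S:=\End_H\Big(\bigoplus_\ba Hx_\ba\Big)^{\op},
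$$
and let $1_\ba\in S$ be the projection onto $Hx_\ba$. We need the following results of \cite{DJM}, which hold over any commutative ground ring. For the degenerate case see \cite[\S6]{AMR} and \cite{SoW}.

\begin{itemize}
\item[(S1)] $H$ has a basis $\{x_{\mathfrak{st}}\}$ indexed by pairs of standard bitableaux of the same shape. It is cellular for the dominance order $\unlhd$.
\item[(S2)] Evaluation at $x_\ba$ identifies $\Hom_H(Hx_\ba,Hx_\bb)$ with $x_\ba H\cap Hx_\bb$. This space has a basis $\{x_{\mathsf{ST}}\}$ indexed by pairs of semistandard tableaux of types $\ba,\bb$ and of the same shape. The $x_{\mathsf{ST}}$ are sums over pairwise disjoint non-empty sets of elements $x_{\mathfrak{st}}$ of that shape.
\item[(S3)] These elements form a cellular basis of $S$. Over a field, $S$ is quasi-hereditary, and the multiplicity $k_{\ga,\ba}$ of the Weyl module of shape $\ga$ in $S1_\ba$ is the number of semistandard $\ga$-tableaux of type $\ba$. For a bipartition $\beta$ we have $k_{\beta,\beta}=1$, and $k_{\ga,\beta}=0$ unless $\ga\unrhd\beta$.
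\end{itemize}

Call a bipartition $(\mu,\nu)$ {\em wide} if $\mu_1>m$. The wide shapes form an upper set for $\unlhd$. So the basis elements of wide shape span two-sided ideals of $H$ and $S$, and we define $\bar H$ and $\bar S$ to be the quotients. The algebra $\bar S$ is quasi-hereditary with poset $(\La,\unlhd)$. We denote its decomposition numbers by $d_{\ga,\beta}$.

\head{Tensor space}
The next lemma develops the leading term argument of \cite[Corollary 3.3]{BS4}. The important feature is that nothing is assumed about $m$.

\begin{Lemma}\label{thin}
If $n\geq d$, every $U$-endomorphism of $\cT$ is given by an element of $H$.
\end{Lemma}

\begin{proof}
Let $\omega:=(1^d,0^{n-d})$. Let $Y\subseteq\cT_\omega$ be the space of vectors on which $U_m$ acts by $\chi$, and put $w:=1\otimes u_{m+1}\otimes\cdots\otimes u_{m+d}\in Y$. By Lemma \ref{yoneda}, evaluation at $w$ identifies $\End_U(\cT)$ with $Y$. So we must prove that $wH=Y$.

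Let $\cK^k$ be the part of $\cK(\chi)$ lying $k$ levels below the top. Then $Y=\bigoplus_kY^k$, where $Y^k:=Y\cap(\cK^k\otimes V^{\otimes d})$. Each $T_i$ preserves this grading, and $L_1$ raises degrees by at most one. Let $\partial$ be the component of degree one of $L_1$, viewed as an operator on $\cK(\chi)\otimes V$. By (\ref{Lop}), for a weight vector $x$ and $b>m$ we have
\begin{equation}\label{partial}
\partial(x\otimes u_b)=\theta\Big(\sum_{a\leq m}c_aF_{ab}x\otimes u_a\Big),\qquad c_a\in\F^\times.
\end{equation}
Here $\theta$ is an invertible operator on $\cK(\chi)\otimes V_\ev$, given by a triangular matrix whose off-diagonal entries involve only root vectors of $U_m$. When $q=1$, the formula holds with $\theta=1$. Let $Z=\bigoplus_kZ^k\subseteq Y$ be the span of the top degree components of the elements of $wH$. It is stable under $\partial$ and the $T_i^{\pm1}$, and $\dim Z=\dim wH$. It suffices to show that $Z=Y$.

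For a subset $I\subseteq\{1,\dots,d\}$ of size $k$, let $\cK_I\subseteq\cK^k$ be the $U_n$-weight space whose weight is the indicator function of $I$. By the PBW theorem,
\begin{equation}\label{KI}
\dim\cK_I=m^k,\qquad\cK_{I\cup\{j\}}=\sum_{a\leq m}F_{a,m+j}\,\cK_I\quad(j\notin I).
\end{equation}
The space $Y^k$ is the direct sum of its intersections with the $U_m$-modules $\cK_I\otimes C_1\otimes\cdots\otimes C_d$, where $k$ of the factors $C_i$ are $V_\ev$ and the others are the lines $\F u_{m+j}$ for $j\notin I$, in some order. If $C_i\neq C_{i+1}$, then one of $T_i^{\pm1}$ acts on $C_i\otimes C_{i+1}$ as a non-zero multiple of the flip. Thus we may rearrange unequal factors without leaving $Z$. Writing $u_{I^c}$ for the tensor product of the $u_{m+j}$ with $j\notin I$, we are reduced to proving that
\begin{equation}\label{need}
Y\cap(\cK_I\otimes V_\ev^{\otimes k}\otimes u_{I^c})\subseteq Z.
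\end{equation}

Call $y\in\cK_I\otimes V_\ev^{\otimes k}$ {\em full} if it does not lie in $B\otimes V_\ev^{\otimes k}$ for any proper subspace $B$ of $\cK_I$. We claim that $y_I\otimes u_{I^c}\in Z$ for some full $y_I$. For $I=\varnothing$ take $w$. Given $y_I$ and $j\notin I$, move $u_{m+j}$ to the first copy of $V$ and apply $\partial$. The result is a vector $y'\otimes u_{(I\cup\{j\})^c}$ in $Z$. Let $B\subseteq\cK_{I\cup\{j\}}$ be the smallest subspace with $y'\in B\otimes V_\ev^{\otimes(k+1)}$. Since $U_m$ acts on $y'$ by a character, $B$ is a $U_m$-submodule. So $B\otimes V_\ev$ is stable under $\theta^{\pm1}$. Now (\ref{partial}) and the fullness of $y_I$ show that $B$ contains $F_{a,m+j}\cK_I$ for all $a\leq m$. By (\ref{KI}), $y'$ is full, and the claim follows by induction.

Since $\dim\cK_I=\dim V_\ev^{\otimes k}$, every element of $\cK_I\otimes V_\ev^{\otimes k}$ equals $(1\otimes\phi)y_I$ for a unique linear map $\phi$. If $U_m$ acts on that element by $\chi$, then $\phi$ is a $U_m$-endomorphism. By (E2), $\phi$ is then a polynomial in $T_1,\dots,T_{k-1}$. This proves (\ref{need}).
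\end{proof}

\head{A deformation}
We choose a discrete valuation ring $R$ with residue field $\F$ and fraction field $\K$. If $q^2\neq1$, let $R:=\F[[h]]$ and $v:=q+h$, and choose $z\in R$ reducing to $q^s$ with $z^2\notin v^{2\Z}$. If $q=1$, let $R$ have characteristic zero, let $v:=1$, and choose $z\in R\setminus\Z$ reducing to $s$.

Consider the matrices of the divided powers on $\cK(\chi\otimes\ext^\alpha V_\ev)$ in a PBW basis. In the first case they depend on $s$ through Laurent polynomials in $v^s$, with $v-v^{-1}\in R^\times$ as the only denominator. In the second case they depend on $s$ through integer polynomials. Replacing $v^s$, respectively $s$, by $z$ gives $R$-forms $\cT_R$ and $\cM(\ba)_R$ of our modules. The latter is an $R$-direct summand of the former. Homomorphisms between such modules are understood to preserve the weight grading and commute with the divided powers. The algebra $H_R$, with the corresponding parameters, acts on $\cT_R$. By the choice of $z$, the algebra $H_\K$ is split semisimple. The proof of Lemma \ref{yoneda} applies unchanged over $\K$, since the deformed $\chi$ is still a character of $U_P$.

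\begin{Lemma}\label{generic}
We have $\cM(\ba)_R=\cT_R\cap\cT_\K x_\ba$. If $n\geq d$, then $\bar H_\K$ acts faithfully on $\cT_\K$ and $\End(\cT_R)^{\op}=\bar H_R$.
\end{Lemma}

\begin{proof}
Work over $\K$ and put $E:=\chi\otimes V_\ev^{\otimes(k-1)}$. There is an exact sequence
$$
0\to\cK(E\otimes V_\ev)\to\cK(E)\otimes V\to\cK(E\boxtimes V_\od)\to0.
$$
By (\ref{eig}), $L_k-Q_2$ is zero on the quotient and invertible on the submodule. By induction and naturality, the image of $\prod_{k\leq a}(L_k-Q_2)$ on $\cT_\K$ is $\cK(\chi\otimes V_\ev^{\otimes a})\otimes V^{\otimes(d-a)}$. The sum over $\mathfrak S_\ba$ then cuts out the exterior powers. So $\cT_\K x_\ba=\cM(\ba)_\K$, which gives the first statement.

Now let $n\geq d$. By (\ref{eig}), the joint eigenvalues of $L_1,\dots,L_d$ on $\cT_\K$ are exactly those attached to the standard bitableaux whose shape is not wide. Hence the annihilator of $\cT_\K$ is the sum of the matrix blocks of $H_\K$ of wide shape. This sum is spanned by the $x_{\mathfrak{st}}$ of wide shape. So $\bar H_\K$ acts faithfully, and $\bar H_R$ embeds in $\End(\cT_R)^{\op}$. The natural map $\End(\cT_R)\otimes_R\F\to\End_U(\cT)$ is injective. Therefore Lemma \ref{thin} and Nakayama's lemma show that our embedding is onto.
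\end{proof}

\begin{Theorem}[Schur--Weyl duality]\label{duality}
For all $m,n,s,d,p$ and $q$, there is an algebra isomorphism
$$
\bar S\ \stackrel{\sim}{\longrightarrow}\ \End_U\Big(\bigoplus_\ba\cM(\ba)\Big)^{\op}
$$
taking $1_\ba$ to the projection onto $\cM(\ba)$.
\end{Theorem}

\begin{proof}
Take $n'\geq n$, and form the modules $\cM(\ba)$ for $\mathfrak{gl}(m|n')$, keeping the same indices $\ba$. Passing to the weight spaces whose last $n'-n$ entries vanish turns them into the modules $\cM(\ba)$ for $\mathfrak{gl}(m|n)$. By Lemma \ref{yoneda}, this functor is bijective on the homomorphisms between them. So we may assume that the supergroup has $n\geq d$.

Let $y=x_\ba h=h'x_\bb$ belong to $x_\ba H_R\cap H_Rx_\bb$. By Lemma \ref{generic}, right multiplication by $h$ maps $\cM(\ba)_R$ to $\cM(\bb)_R$. Over $\K$ this map is $tx_\ba\mapsto ty$. So it depends only on $y$, and it is zero exactly when $y$ is zero in $\bar H_R$. In view of (S2), we obtain an injective algebra homomorphism
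\begin{equation}\label{overR}
\bar S_R\to\End\Big(\bigoplus_\ba\cM(\ba)_R\Big)^{\op}.
\end{equation}

To see that it is surjective, take $\phi:\cM(\ba)_R\to\cM(\bb)_R$. By Lemma \ref{generic}, the endomorphism $t\mapsto\phi(tx_\ba)$ of $\cT_R$ is given by some $y\in\bar H_R$. As $\bar H_\K$ is semisimple, it has idempotents $\epsilon,\epsilon'$ with $x_\ba\bar H_\K=\epsilon\bar H_\K$ and $\bar H_\K x_\bb=\bar H_\K\epsilon'$. Both $(1-\epsilon)y$ and $y(1-\epsilon')$ annihilate $\cT_\K$. Hence $y\in x_\ba\bar H_\K x_\bb$, so $y$ is a $\K$-linear combination of the $x_{\mathsf{ST}}$ whose shape is not wide. These are sums over disjoint subsets of a basis of $\bar H_R$, so the coefficients lie in $R$. Thus (\ref{overR}) is an isomorphism.

It remains to reduce to $\F$. The map
$$
\Hom(\cM(\ba)_R,\cM(\bb)_R)\otimes_R\F\to\Hom_U(\cM(\ba),\cM(\bb))
$$
is injective, so it suffices to compare dimensions over $\K$ and $\F$. Let $\ba=(\alpha,\nu)$. Over either field, Lemma \ref{yoneda} identifies the homomorphism space with $\Hom_{U_m}(\ext^\alpha V_\ev,\chi^{-1}\otimes\cM(\bb)_\nu)$. Both arguments are tilting, by Lemma \ref{wedge} and (\ref{Dk}). By (E1) the two dimensions agree.
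\end{proof}

\head{Indecomposable summands}
For $\beta\in\La$, let $\cY(\beta)$ be the summand of $\bigoplus_\ba\cM(\ba)$ cut out by $f_\beta$. These modules are indecomposable and pairwise non-isomorphic. We regard $\beta$ as an index $\ba$ by means of (\ref{dict}).

\begin{Corollary}\label{young}
The following hold for $\beta,\beta',\ga\in\La$.
\begin{itemize}
\item[(i)] $\cM(\beta)$ is a direct sum of $\cY(\beta)$ and modules $\cY(\ga)$ with $\ga\rhd\beta$.
\item[(ii)] $\dim\Hom_U(\cY(\beta),\cY(\beta'))=\sum_{\ga\in\La}d_{\ga,\beta}d_{\ga,\beta'}$.
\item[(iii)] $\ch\cY(\beta)=\sum_{\ga\in\La}d_{\ga,\beta}\ch\cV(\ga)$ and $\dim\Hom_U(\cY(\beta),\cV(\ga)^\circledast)=d_{\ga,\beta}$.
\item[(iv)] If $\beta=(\ka|\nu)$, then $\cK(T_m(\ka))\otimes D^\nu V$ is a summand of $\cM(\beta)$ and has $\cY(\beta)$ as a summand.
\end{itemize}
\end{Corollary}

\begin{proof}
Parts (i) and (ii) are properties of projective $\bar S$-modules, transported by Theorem \ref{duality}. By (E1), (\ref{Dk}) and the tensor identity, $\cM(\ba)$ has a standard flag. We count its sections by Pieri's rule. Each factor $\ext^{\alpha_i}V_\ev$ adds a horizontal strip to the first component of a bipartition, and each factor $D^{\nu_i}V$ adds horizontal strips to both components. So $\cV(\ga)$ occurs $k_{\ga,\ba}$ times. By (\ref{orth}) we also get $\dim\Hom_U(\cM(\ba),\cV(\ga)^\circledast)=k_{\ga,\ba}$. Comparing with (S3), part (iii) follows by downward induction on $\beta$. The module in (iv) is a summand of $\cM(\beta)$ by (E1). It has $\cV(\beta)$ as a section of a standard flag, so it contains $\cY(\beta)$ by (i) and (iii).
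\end{proof}

\section{Morita equivalence in arbitrary characteristic}

We now locate projective objects among the $\cY(\beta)$, and deduce Theorem \ref{main1}.

\head{Projective covers}
The {\em spread} of a weight $\ka$ of $U_m$ is $\max_i\ka_i-\min_i\ka_i$. Fix $b\in\N\cup\{\infty\}$. Let $\sC_m$ be the category of $U_m$-modules whose weights have spread at most $b$. Let $\sC$ consist of the objects of $\sF^+$ whose restriction lies in $\sC_m$. Call a dominant weight $\ka$ {\em admissible} if $L_m(\ka)$ has a projective cover in $\sC_m$ of the form $T_m(\hat\ka)$, with $\hat\ka$ of spread at most $b-2n$. Call $\la=(\ka|\nu)\in X^+$ admissible if $\ka$ is admissible and $\nu\in\N^n$, and then put $\hat\la:=(\hat\ka|\nu)$.

\begin{Proposition}\label{cover}
Let $\la=(\ka|\nu)$ be admissible, $s\leq\hat\ka_m$ and $d=|\la|-ms$. Then $\cY(\hat\la)$ is the projective cover of $\cL(\la)$ in $\sC$. Moreover $[\cV(\ga):\cL(\la)]=d_{\ga,\hat\la}$ for all $\ga\in\La$ with $\cV(\ga)\in\sC$.
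\end{Proposition}

\begin{proof}
The weights of $\cK(\F)$ and of $D^\nu V$ have spread at most $n$. So $Q:=\cK(T_m(\hat\ka))\otimes D^\nu V$ belongs to $\sC$. By Lemma \ref{yoneda} it is projective there, and it maps onto $\cL(\la)$ because $\cL(\la)_\nu\cong L_m(\ka)$. By Corollary \ref{young}(i) and (iv), the projective cover of $\cL(\la)$ is therefore $\cY(\beta)$ for some $\beta\unrhd\hat\la$. Corollary \ref{young}(iii) gives $[\cV(\ga):\cL(\la)]=d_{\ga,\beta}$ whenever $\cV(\ga)\in\sC$.

This applies to $\ga=\hat\la$, since $\cV(\hat\la)$ is a section of $Q$. Now $T_m(\hat\ka)$ has head $L_m(\ka)$ and maps onto the dual of $\Delta_m(\hat\ka)$. Hence $L_m(\ka)$ is a composition factor of $\Delta_m(\hat\ka)$, and $\cL(\la)$ is one of $\cV(\hat\la)$. Thus $d_{\hat\la,\beta}\neq0$, which forces $\beta=\hat\la$.
\end{proof}

We will also use a standard fact: a module that is both projective and injective in $\sC_m$ has a Weyl filtration and a good filtration, so it is tilting.

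\begin{Lemma}\label{adm}
\begin{itemize}
\item[(i)] If $p=0$ or $e=\infty$, then every dominant $\ka$ is admissible for $b=\infty$.
\item[(ii)] Let $p>0$ and $e<\infty$. Let $Y$ be a $U_m$-module whose weights have spread at most $c$, let $\ell>c+n$ be a period, and put $b:=(\ell-1)(m-1)+c+2n$. Then $\St_\ell\otimes Y$ is projective in $\sC_m$, and the highest weights of its irreducible quotients are admissible.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) is trivial if $e=\infty$. Otherwise $L_m(\ka)$ is a quotient of $\St_e\otimes\St_e^*\otimes L_m(\ka)$, which is projective and injective by (E4).

For (ii), take $N\in\sC_m$. The weights of $N\otimes Y^*$ have spread less than $(\ell-1)(m-1)+2\ell$. A non-zero dominant $\tau$ with $|\tau|=0$ has spread at least $2$. So by (E4), the component of $N\otimes Y^*$ in the block of $\St_\ell$ is a direct sum of copies of $\St_\ell$. By adjunction, $\St_\ell\otimes Y$ is both projective and injective in $\sC_m$. It is therefore tilting, and its weights have spread at most $b-2n$.
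\end{proof}

\head{Moving towards the Steinberg weight}
In positive characteristic, Lemma \ref{adm} only supplies admissible weights near $(\ell-1)\varpi$. The next lemma moves any finite part of $\sF$ into that region.

\begin{Lemma}\label{shift}
Let $p>0$ and $e<\infty$, and let $\pi\subseteq X^+$ be finite. The following holds for every sufficiently large period $\ell'$ and every period $\ell\geq\ell'$. Put $\sigma:=((\ell-\ell')\varpi\,|\,0)$ and $W:=\cL(\sigma)$. Then $W\otimes{?}$ is an equivalence $\sF_\pi\to\sF_{\pi+\sigma}$ taking $\cL(\la)$ to $\cL(\la+\sigma)$.
\end{Lemma}

\begin{proof}
By (E3) and Lemma \ref{frob}, $W$ is the Frobenius module $E(\sigma)$, and $W\otimes\cL(\la)\cong\cL(\la+\sigma)$ for $\la\in\pi$ once $\ell'$ is large. We construct an inverse functor $\Phi$.

Let $\Omega$ be the set of all weights of the $\cL(\la)$ for $\la\in\pi$. Modules with weights in $\Omega$ are modules over the quotient of the idempotented form of $U$ by the weight idempotents outside $\Omega$. This quotient is finite dimensional by the PBW theorem, hence finitely presented. So a fixed finite list of relations of $U$ suffices to guarantee that an $\Omega$-graded space with operators $E_i^{(k)},F_i^{(k)}$ is a $U$-module.

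Every weight of $W$ other than $\sigma$ lies below $\sigma$ by a height of at least $\ell'$. Hence the weights of any $N\in\sF_{\pi+\sigma}$ consist of weights in $\Omega+\sigma$ and much lower weights, separated by a gap in height that tends to infinity with $\ell'$. Let $\Phi(N)$ be the sum of the weight spaces of $N$ indexed by $\Omega+\sigma$, regraded by $\Omega$, together with the operators $E_i^{(k)},F_i^{(k)}$ between them.

For large $\ell'$, no monomial in our list of relations can cross the gap. The finitely many Cartan elements in these relations take the same value at $\mu$ and at $\mu+\sigma$, because $q^{\ell-\ell'}=1$ and the Gaussian binomial coefficients $\genfrac{[}{]}{0pt}{}{j\ell'}{k}_q$ vanish for $0<k<\ell'$. So $\Phi(N)$ is a $U$-module. The functor $\Phi$ is exact. The formula for the comultiplication shows that $\Phi(W\otimes N)\cong N$ naturally for $N\in\sF_\pi$. In particular $\Phi$ takes $\cL(\la+\sigma)$ to $\cL(\la)$, it has values in $\sF_\pi$, and it is essentially surjective.

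To prove that $\Phi$ is fully faithful it is enough, by induction on length and the five lemma, to check that it is injective on $\Ext^1$ between irreducibles. Let $N$ be an extension of two irreducibles with quotient $\cL(\la+\sigma)$, and suppose that $\Phi(N)$ splits. Take a highest weight vector $x$ in a complement $\cL(\la)\subseteq\Phi(N)$ to the submodule. No raising operator can take $x$ across the gap, so $x$ is a highest weight vector in $N$ too. Hence $Ux$ is spanned by monomials in the $F_i^{(k)}$ applied to $x$. Such a monomial cannot come back after crossing the gap, so $\Phi(Ux)=\cL(\la)$. Thus $Ux\neq N$, and $N$ splits.
\end{proof}

\head{Proof of Theorem \ref{main1}}
Twisting by the Berezinian, we may assume that $\sF_\pi\subseteq\sF^+$. The first step is to arrange the following, for a suitable $b$:
\begin{itemize}
\item[$(*)$] there is a finite set $\pi'\supseteq\pi$ of admissible weights, all with the same sum of entries, which contains every $\mu$ such that $\cL(\mu)\in\sC$ and $\Ext^1(\cL(\la),\cL(\mu))\neq0$ for some $\la\in\pi$.
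\end{itemize}
If $p=0$ or $e=\infty$, take $b=\infty$. By Lemma \ref{adm}(i) and Proposition \ref{cover}, the $\cL(\la)$ with $\la\in\pi$ have projective covers in $\sC$. Let $\pi'$ index the composition factors of these covers.

Suppose instead that $p>0$ and $e<\infty$, and fix $\ell'$ as in Lemma \ref{shift}. By Lemma \ref{yoneda}, any $N\in\sF^+$ is a quotient of $\bigoplus_\nu\cK(\St_{\ell'}\otimes\St_{\ell'}^*\otimes N_\nu)\otimes D^\nu V$. So there is an exact sequence
$$
Z_1\to Z_0\to\bigoplus_{\la\in\pi}\cL(\la)\to0
$$
in which $Z_0$ and $Z_1$ are direct sums of modules $\cK(\St_{\ell'}\otimes Y_j)\otimes D^\nu V$. As a $U_m$-module, $Z_0\oplus Z_1\cong\St_{\ell'}\otimes Y$ for some $Y$ having each $Y_j$ as a summand. Only now choose $\ell\geq\ell'$ and $b$ as in Lemma \ref{adm}(ii) for this $Y$. Let $\sigma$ and $W$ be as in Lemma \ref{shift}.

By (E3) we have $W\otimes\St_{\ell'}\cong\St_\ell$. So each $W\otimes Z_i$ is a direct sum of modules $\cK(\St_\ell\otimes Y_j)\otimes D^\nu V$, and these are projective in $\sC$ by Lemmas \ref{yoneda} and \ref{adm}(ii). Thus tensoring our sequence with $W$ gives a projective presentation of $\bigoplus_{\la\in\pi}\cL(\la+\sigma)$ in $\sC$. Let $\pi'$ index the irreducible quotients of $W\otimes(Z_0\oplus Z_1)$. For $(\ka|\nu)\in\pi'$, the $U_m$-summand $L_m(\ka)$ of $\cL(\ka|\nu)$ is a quotient of $\St_\ell\otimes Y$. So $(\ka|\nu)$ is admissible. Hence $(*)$ holds for $\pi+\sigma$, and Lemma \ref{shift} allows us to replace $\pi$ by $\pi+\sigma$.

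Now assume $(*)$. Choose $s$ small enough for Proposition \ref{cover} to apply throughout $\pi'$. Let $\Sigma$ and $\Sigma'$ be the images of $\pi$ and $\pi'\setminus\pi$ under $\la\mapsto\hat\la$. Put $P:=\bigoplus_{\beta\in\Sigma}\cY(\beta)$, and let $P'$ be the smallest submodule with $P/P'\in\sF_\pi$. Then $P/P'$ is a projective generator of $\sF_\pi$, and
$$
\End_U(P/P')\cong\End_U(P)/\Hom_U(P,P').
$$
Let $\cL(\mu)$ be a quotient of $P'$. Minimality gives $\mu\notin\pi$. Since $P'\subseteq\rad P$, we have $\Ext^1(P/P',\cL(\mu))\neq0$, so $\mu\in\pi'$. Hence $P'$ is a quotient of a direct sum of modules $\cY(\beta)$ with $\beta\in\Sigma'$. Conversely, any map from such a module to $P$ has its image in $P'$. As $P$ is projective in $\sC$, it follows that $\Hom_U(P,P')$ consists exactly of the endomorphisms of $P$ that factor through such a direct sum. Theorem \ref{duality} now identifies $\End_U(P/P')^{\op}$ with $f_\Sigma\bar Sf_\Sigma/f_\Sigma\bar Sf_{\Sigma'}\bar Sf_\Sigma$. \qed

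\section{Limits and Koszulity}

In this section we prove Theorem \ref{main2}. We assume that $p=0$, except in the last subsection.

\head{Koszulity on the Schur algebra side}
We rely on the following known result. For $e<\infty$ it is obtained from \cite[Theorem 6.4]{SVV} and \cite{RSVV}; see \cite{M} and \cite{W1,W2}, where the grading is also matched with the diagrammatic one. For $e=\infty$ it follows from the equivalence with parabolic category $\mathcal O$ \cite{BK,HM}, together with \cite{BGS,ADL}.

\begin{Theorem}\label{known}
In characteristic zero, the basic algebra of a cyclotomic Schur algebra with integral charge is standard Koszul. That is, it has a positive grading for which the left and right standard modules have linear projective resolutions.
\end{Theorem}

Such resolutions remain linear projective resolutions when we truncate to an upper set of weights, or factor out the ideal attached to an upper set. Standard Koszul algebras are Koszul \cite[Theorem 1.4]{ADL}. So we may choose the $f_\beta$ to be of degree zero, and then
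\begin{equation}\label{upper}
f_\Sigma\bar Sf_\Sigma\text{ is Koszul for every upper set }\Sigma\subseteq\La.
\end{equation}
The sets $\hat\pi$ are usually not upper sets. The rest of the proof deals with this difficulty.

\head{Projective modules}
If $e=\infty$, let us agree that the only Frobenius modules are the trivial ones. Write $\|\cdot\|$ for the $\ell^1$-norm on $X$.

\begin{Lemma}\label{Wrad}
For a non-zero Frobenius module $W$, the functor $W\otimes{?}$ is exact and faithful, preserves projectives and semisimple modules, and commutes with $\rad$ and $\soc$.
\end{Lemma}

\begin{proof}
It preserves semisimple modules by (E3) and Lemma \ref{frob}. Its two adjoints are given by tensoring with the duals of $W$, so they are also exact and preserve semisimple modules. In particular, projectives are preserved. As $W\otimes(N/\rad N)$ is semisimple, we have $\rad(W\otimes N)\subseteq W\otimes\rad N$. By adjunction, any map from $W\otimes N$ to an irreducible module kills $W\otimes\rad N$, so equality holds. The argument for socles is dual.
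\end{proof}

\begin{Lemma}\label{proj}
Each $\cL(\la)$ has a projective cover $\cP(\la)$ in $\sF$, and $\cP(\la)^\circledast\cong\cP(\la)$. There is a constant $c$ such that $\|\la-\mu\|\leq c$ whenever $[\cP(\la):\cL(\mu)]\neq0$.
\end{Lemma}

\begin{proof}
There are enough projective $U_\ev$-modules, and inducing them gives enough projectives in $\sF$. If $e=\infty$, then $\cP(\la)$ is a summand of $U\otimes_{U_\ev}E(\la)$. The character of this module is $\ch E(\la)$ times a fixed character, which gives the bound. If $e<\infty$, write $\la=\la'+e\tau$ with $\tau$ dominant and $\la'$ in a fixed finite set of restricted weights. Then $\cP(\la)\cong E(e\tau)\otimes\cP(\la')$ by Lemmas \ref{frob} and \ref{Wrad}. Only finitely many $\cL(\mu)$ occur in the modules $\cP(\la')$. By (E3) and Lemma \ref{frob}, the summands of each such $E(e\tau)\otimes\cL(\mu)$ have highest weights at bounded distance from $e\tau$. This gives the bound again.

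In a rigid tensor category, projectives and injectives coincide. So $\cP(\la)^\circledast$ is some $\cP(\mu)$ with the same character as $\cP(\la)$. After twisting both into $\sF^+$, Proposition \ref{cover} identifies them with $\cY(\hat\mu)$ and $\cY(\hat\la)$. Corollary \ref{young}(iii) then forces $\hat\mu=\hat\la$, so $\mu=\la$.
\end{proof}

Let $A:=\big(\bigoplus_{\la,\mu}\Hom_U(\cP(\la),\cP(\mu))\big)^{\op}$, with its idempotents $1_\la$. Each $A1_\la$ and each $1_\la A$ is finite dimensional, and $\sF\simeq\rep(A)$. Call $\la$ and $\mu$ {\em adjacent} if $1_\la A1_\mu\neq0$. By self-duality this relation is symmetric, and its connected components are the blocks. Let $\pi_k(\la)$ be the finite set of weights at most $k$ steps from $\la$.

Let $\pi$ be a finite subset of a block. A {\em chart} for $\pi$ is a twist by the Berezinian that moves $\cP(\la)$ into $\sF^+$ for all $\la\in\pi$, together with an integer $s$ for which Proposition \ref{cover} applies to all the twisted weights, with $b=\infty$. We suppress the twist from the notation. In a chart we have $\cP(\la)\cong\cY(\hat\la)$ for $\la\in\pi$. So Theorem \ref{duality} gives
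\begin{equation}\label{chart}
1_\pi A1_\pi\cong f_{\hat\pi}\bar Sf_{\hat\pi},
\end{equation}
which equips $1_\pi A1_\pi$ with a positive grading.

\head{Weights far from the walls}
Call $\la$ {\em $N$-generic} if $T_m(\ka)$ is projective for every $(\ka|\nu)$ in the block of $\la$ with $\|(\ka|\nu)-\la\|\leq N$.

\begin{Lemma}\label{exist}
Fix $N$. Every block contains an $N$-generic weight. For every $\la$, there is a non-zero Frobenius module $W$ such that all the summands of $W\otimes\cL(\la)$ have $N$-generic highest weights.
\end{Lemma}

\begin{proof}
We may assume that $e<\infty$. If $\ka-(e-1)\varpi$ is dominant, then $T_m(\ka)$ is a summand of $\St_e\otimes T_m(\ka-(e-1)\varpi)$, hence projective. So $(\ka|\nu)$ is $N$-generic once all the differences $\ka_i-\ka_{i+1}$ are large. The second statement follows by taking $W=E(ej\varpi|0)$ with $j$ large.

Now consider a block. If $T_m(\ka)$ is projective for all its weights $(\ka|\nu)$, there is nothing to prove. Otherwise it contains a weight $(\ka|\nu)$ such that $\ka-(e-1)\varpi$ is not dominant. The entries of $\ka+\varpi$ are then not all congruent modulo $e$. By (E4), the $U_m$-block of $\ka$ contains $\ka':=\ka+ej(m-1,m-3,\dots,1-m)$ for all $j\geq0$. The functor $\cK$ takes a non-split extension of $E(\mu)$ by $E(\mu')$ to an indecomposable module involving both $\cL(\mu)$ and $\cL(\mu')$. Hence $(\ka'|\nu)$ lies in the given block, and it is $N$-generic for large $j$.
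\end{proof}

It is convenient to express linearity without reference to a grading. Let $\cdots\to P_1\to P_0$ be the minimal projective resolution of a semisimple module, and let $\Omega_i\subseteq P_{i-1}$ be the image of $P_i$. For $i\geq1$ consider the condition
\begin{equation}\tag{$\mathrm L_i$}
\Omega_i\cap\rad^2P_{i-1}=\rad\Omega_i.
\end{equation}
Suppose that the algebra is positively graded, semisimple in degree zero, and generated in degrees zero and one. Then induction on $i$ shows that an irreducible module has a linear resolution if and only if it satisfies $(\mathrm L_i)$ for all $i$.

\begin{Lemma}\label{local}
Let $k\geq1$ and $N:=2(m+n)(k+1)c$, and let $\la$ be $N$-generic. Then $\cL(\la)$ satisfies $(\mathrm L_1),\dots,(\mathrm L_k)$, and $\cP(\la)$ is rigid. In any chart for a set containing $\pi_k(\la)$, the grading filtration of $A1_\la$ is its radical filtration.
\end{Lemma}

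\begin{proof}
Fix such a chart. Let $\Sigma\subseteq\La$ be the upper set generated by the weights $\hat\mu$ for $\mu\in\pi_k(\la)$. The algebra $B:=f_\Sigma\bar Sf_\Sigma$ is Koszul by (\ref{upper}). We make the following claim: if $\mu\in\pi_{k-1}(\la)$, $\beta\in\Sigma$ and $\Hom_U(\cY(\beta),\cP(\mu))\neq0$, then $\beta=\hat\mu'$ for some $\mu'\in\pi_k(\la)$.

By Corollary \ref{young}(ii), there is $\ga\unrhd\beta$ with $d_{\ga,\hat\mu}\neq0$. By the definition of $\Sigma$, we also have $\beta\unrhd\hat\eta$ for some $\eta\in\pi_k(\la)$. Corollary \ref{young}(iii) shows that $\cL(\ga)$ occurs in $\cP(\mu)$ and that $\cL(\hat\eta)$ occurs in $\cP(\eta)$. So $\ga$ and $\hat\eta$ are both within $(k+1)c$ of $\la$.

The partial sums of the sequence $(\ka_m,\dots,\ka_1,\nu_1,\dots,\nu_n)$ are increasing functions of $(\ka|\nu)\in\La$ for the order $\unlhd$. This follows from (\ref{dict}) and the identity $\sum_{i>j}\rho^t_i=\max_{r\geq0}(\rho_1+\cdots+\rho_r-rj)$, valid for any partition $\rho$. Since $\hat\eta\unlhd\beta\unlhd\ga$, each partial sum for $\beta$ is within $(k+1)c$ of the one for $\la$. Hence $\|\beta-\la\|\leq N$.

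Also $\beta$ lies in the block of $\la$, because the indecomposable module $\cY(\beta)$ maps non-trivially both to $\cP(\mu)$ and to $\cV(\beta)^\circledast$. As $\la$ is $N$-generic, Corollary \ref{young}(iv) and Lemma \ref{yoneda} show that $\cY(\beta)$ is projective in $\sF^+$. Its head $\cL(\mu')$ occurs in $\cP(\mu)$. So $\mu'\in\pi_k(\la)$, and $\beta=\hat\mu'$ by Proposition \ref{cover}. This proves the claim.

By the claim, for $\mu\in\pi_{k-1}(\la)$ both $Bf_{\hat\mu}$ and $A1_\mu$ are supported on the idempotents indexed by $\pi_k(\la)$. By (\ref{chart}) they are the same module over the common truncation of $B$ and $A$. So direct sums of these modules have the same submodules over $B$ as over $A$. The conditions $(\mathrm L_1),\dots,(\mathrm L_k)$ for $\cL(\la)$ involve only such direct sums, and they hold over the Koszul algebra $B$. Finally, $Bf_{\hat\la}$ has irreducible head, and irreducible socle by Lemma \ref{proj}. By \cite[Proposition 2.4.1]{BGS}, its radical, socle and grading filtrations coincide.
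\end{proof}

\head{From generic weights to all weights}

\begin{Lemma}\label{spread}
For every $\la\in X^+$, the module $\cL(\la)$ satisfies $(\mathrm L_i)$ for all $i$, and $\cP(\la)$ is rigid.
\end{Lemma}

\begin{proof}
Fix $k$. Take $N$ as in Lemma \ref{local} and $W$ as in Lemma \ref{exist}. By Lemma \ref{Wrad}, the functor $W\otimes{?}$ takes the minimal resolution of $\cL(\la)$ to that of $W\otimes\cL(\la)$. The latter module satisfies $(\mathrm L_k)$ by Lemma \ref{local}. As the functor is exact and faithful and commutes with radicals, $\cL(\la)$ satisfies $(\mathrm L_k)$ too.

Let $l+1$ be the Loewy length of $\cP(\la)$. Its socle is irreducible, so $\rad^l\cP(\la)=\soc\cP(\la)$. The same equality then holds for $W\otimes\cP(\la)$, so all the indecomposable summands of this module have Loewy length $l+1$. They are rigid by Lemma \ref{local}. Hence $W\otimes\cP(\la)$ is rigid, and therefore so is $\cP(\la)$.
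\end{proof}

\begin{Lemma}\label{tight}
Let $\pi$ be a finite subset of a block. There is a finite subset $\tilde\pi\supseteq\pi$ of that block such that, in any chart for $\tilde\pi$, the grading filtration of $A1_\la$ is its radical filtration for all $\la\in\pi$.
\end{Lemma}

\begin{proof}
By Lemma \ref{exist}, the block contains a weight $\la_0$ to which Lemma \ref{local} applies with $k=1$. Let $\tilde\pi$ be a finite connected set containing $\pi_1(\la_0)$ and $\pi_1(\la)$ for all $\la\in\pi$, and fix a chart for it. For $\la\in\tilde\pi$, let $l_\la+1$ be the Loewy length of $\cP(\la)$, and let $g_\la$ be the top degree of $1_\la A1_\la$. We show that $l_\la=l_\mu$ and $g_\la=g_\mu$ whenever $\la,\mu\in\tilde\pi$ are adjacent.

Let $c_{\la,\mu}(t)$ record the multiplicities of $\cL(\mu)$ in the radical layers of $\cP(\la)$. The duality $\circledast$ induces an anti-automorphism of $A$ fixing every $1_\la$, so $c_{\la,\mu}(t)=c_{\mu,\la}(t)$. Since $\cP(\la)$ is rigid and self-dual, $c_{\la,\mu}(t)=t^{l_\la}c_{\la,\mu}(t^{-1})$. Hence $l_\la=l_\mu$.

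The map $\cP(\la)\twoheadrightarrow\cL(\la)\hookrightarrow\cP(\la)$ factors through every non-zero map $\cP(\mu)\to\cP(\la)$, since the image of the latter contains the socle. In particular it spans the socle of $1_\la A1_\la$, which is therefore the component of degree $g_\la$. Multiplication followed by projection to this component is then a perfect pairing between $1_\la A1_\mu$ and $1_\mu A1_\la$. So the graded dimensions of these two spaces are exchanged by the reflection $j\mapsto g_\la-j$. By symmetry they are also exchanged by $j\mapsto g_\mu-j$. Hence $g_\la=g_\mu$.

Lemma \ref{local} gives $g_{\la_0}=l_{\la_0}$, so $g_\la=l_\la$ throughout $\tilde\pi$. Now take $\la\in\pi$. The top degree component of $A1_\la=1_{\tilde\pi}A1_\la$ is its socle, which lies in degree $g_\la$. So the grading filtration has $l_\la+1$ semisimple layers. Any such filtration lies between the radical and socle filtrations, and these are equal by Lemma \ref{spread}.
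\end{proof}

\head{Proof of Theorem \ref{main2}}
We work in one block at a time. Let $\gr A$ be the graded algebra associated with the radical filtration of $A$. For a finite set $\pi$, let $Z_\pi$ be the set of filtered algebra isomorphisms $1_\pi(\gr A)1_\pi\to1_\pi A1_\pi$ that fix the idempotents $1_\la$ and induce the identity on the associated graded algebras. Lemma \ref{tight} shows that $Z_\pi$ is non-empty. It is a torsor under the linear algebraic group $G_\pi$ of automorphisms of $1_\pi(\gr A)1_\pi$ with the same properties.

For $\pi\subseteq\pi'$, the image of the restriction map $Z_{\pi'}\to Z_\pi$ is an orbit of the image of $G_{\pi'}$ in $G_\pi$. It is therefore a non-empty closed subset. These closed subsets decrease as $\pi'$ grows, so they stabilise. The block is countable, so the Mittag-Leffler argument gives $\varprojlim Z_\pi\neq\varnothing$. An element of this limit is an isomorphism $\gr A\cong A$.

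This makes $A$ into a positively graded algebra generated in degrees zero and one. By Lemma \ref{spread}, all its irreducible modules have linear resolutions, so $A$ is Koszul. Finally, in any chart for $\tilde\pi$, Lemma \ref{tight} says that (\ref{chart}) matches the filtration induced from $A$ with the grading filtration of $f_{\hat\pi}\bar Sf_{\hat\pi}$. Passing to the associated graded algebras gives the required isomorphism. \qed

\head{Failure in positive characteristic}
We end by showing that the hypothesis $p=0$ cannot be removed from Theorem \ref{main2}.

\begin{Proposition}\label{fail}
Let $p$ be odd. The Yoneda algebra of the irreducible objects of $\sF_1(2|0)$ is not generated in degree one. In particular, this category is not Koszul.
\end{Proposition}

\begin{proof}
It suffices to consider modules with even weights for $G=SL(2)$. Write $L(a)$ and $\nabla(a)$ for the irreducible and induced modules, and put $L:=L(p-2)\otimes L(p)^{(1)}=L(p^2+p-2)$. By \cite[II.12.15]{J}, the cohomology $H^j(G_1,L(p-2))$ of the Frobenius kernel is $\nabla(j)^{(1)}$ for odd $j$, and zero for even $j$. So the Hochschild--Serre spectral sequence for $L$ has $E_2^{i,j}=H^i(G,\nabla(j)\otimes L(p))$ for odd $j$. The exact sequence $0\to L(p)\to\nabla(p)\to\nabla(p-2)\to0$ shows that these terms vanish for $i\geq2$. As $E_2^{0,p}\neq0$, we deduce that $\Ext^p_G(L(0),L)\neq0$.

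By \cite{Cl}, if $\Ext^1_G(L(a),L(b))\neq0$, then the base $p$ digits of $a$ and $b$ agree except in two consecutive places, where $a_k+b_k=p-2$ and $a_{k+1}-b_{k+1}=\pm1$. So the parity of $a_1+a_3+a_5+\cdots$ changes along each such extension. This sum is zero both for $0$ and for $p^2+p-2$. Since $p$ is odd, every product of $p$ classes of degree one in $\Ext^p_G(L(0),L)$ is zero.
\end{proof}

\section*{Index of notation}

{\small
\noindent\begin{tabular}{lll}
$\sF,\ \sF_\pi,\ \sF^+$&The category and two Serre subcategories&\S1, \S2\\
$\cL(\la),\ \cV(\la),\ \cP(\la)$&Irreducible, standard and projective modules&\S1, \S2, \S5\\
$\cK,\ D^\nu V$&Kac functor and super exterior powers&\S2\\
$T_m(\ka),\ \St_\ell$&Tilting and Steinberg modules for $U_m$&\S2\\
$H,\ S,\ \bar S,\ \La$&Level two algebras and the poset of $\bar S$&\S1, \S3\\
$\cT,\ \cM(\ba),\ \cY(\beta)$&Tensor space, its submodules and their summands&\S3\\
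$\hat\la$&Label in $\La$ of the projective cover of $\cL(\la)$&\S4\\
$A$&Basic algebra of $\sF$ when $p=0$&\S5
\end{tabular}}

\end{document}
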